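\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title{Tight Zarankiewicz Bounds for Polygon and Curve Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $K_{t,t}$-free visibility graph of a simple $n$-gon has $O_t(n)$ edges. More precisely, the maximum is of order $tn\,\alpha(\min\{t,n/t\})$, where $\alpha$ is the inverse Ackermann function. For $n$ points on a Jordan curve the maximum is of order $tn\,\alpha(n/t)$, whether visibility is along segments or along pseudo-segments. In particular, curve visibility graphs are not degree-bounded, which answers a question of Du and McCarty.
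\end{abstract}

\section{Introduction}
\label{sec:intro}

The Zarankiewicz Problem asks how many edges an $n$-vertex graph can have if it has no $K_{t,t}$ as a subgraph. K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} proved the general bound $O_t(n^{2-1/t})$, but far smaller bounds hold for many graphs of geometric origin; see the survey~\cite{Smo}. A hereditary class is \emph{degree-bounded} if its $K_{t,t}$-free members have $O_t(n)$ edges. String graphs form such a class~\cite{FP}, and many other examples are collected in~\cite{DM,Tom}.

This paper is about visibility graphs. Two points of a Jordan curve $K$ \emph{see} each other if the segment joining them avoids the exterior of $K$. On a finite set $V\subset K$ this relation defines a \emph{curve visibility graph}. When $K$ is a simple polygon and $V$ consists of all its vertices, we get the \emph{visibility graph of the polygon}.

Ackerman and Keszegh~\cite{AK} proved that a $K_{t,t}$-free visibility graph of a simple $n$-gon has $O(n2^{\alpha(n)^{c_t}})$ edges, where $\alpha$ is the inverse Ackermann function and $c_t$ depends only on $t$. We replace this by a linear bound and also find the right dependence on $t$. Constants in $O$, $\Omega$ and $\Theta$ are absolute unless a subscript says otherwise.

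\begin{thm}\label{thm:polygon}
Let $n\ge t\ge 3$. The maximum number of edges in a $K_{t,t}$-free visibility graph of a simple polygon with at most $n$ vertices is
\[
\Theta\bigl(tn\,\alpha(\min\{t,\,n/t\})\bigr).
\]
In particular, it is $O_t(n)$.
\end{thm}

Linear bounds were known for star-shaped and for $x$-monotone polygons~\cite{AK}, and Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} sharpened both to $O(tn)$. By Theorem~\ref{thm:polygon}, the bound $O(tn)$ narrowly fails for general polygons.

\medskip
The bounds for these two special shapes allow $V$ to be any set of boundary points. The corresponding question for arbitrary curves was left open in~\cite{AK} and in~\cite{HMST}.

\begin{problem}[Du and McCarty~\cite{DM}]\label{prob}
Is the class of curve visibility graphs degree-bounded?
\end{problem}

More was known about a larger class, introduced by Davies, Krawczyk, McCarty and Walczak~\cite{DKMW}. Take a pseudoline arrangement in which every two points of $V\subset K$ lie on a common pseudoline, and join two points if the piece of that pseudoline between them avoids the exterior of $K$. The result is a \emph{curve pseudo-visibility graph}. For $K_{t,t}$-free graphs of this kind, Ackerman and Keszegh gave the upper bound $O_t(n\log n)$ and, for $t\ge3$, the lower bound $\Omega(n\alpha(n))$, the latter using a theorem of Walczak. We close this gap, and show that straight lines already attain the maximum.

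\begin{thm}\label{thm:curve}
Let $n\ge t\ge 2$. The maximum number of edges in a $K_{t,t}$-free curve visibility graph with at most $n$ vertices is
\[
\Theta\bigl(tn\,\alpha(n/t)\bigr).
\]
The same holds for curve pseudo-visibility graphs.
\end{thm}

Thus the answer to Problem~\ref{prob} is negative. The construction gives the following.

\begin{cor}\label{cor:C4}
There are bipartite $K_{2,2}$-free curve visibility graphs of arbitrarily large minimum degree.
\end{cor}

\paragraph{Related work.}
Curve pseudo-visibility graphs are $\chi$-bounded~\cite{DKMW}, and the only geometric input to our upper bound for them is a lemma from that paper. From~\cite{AK} we take the idea of bounding the edges between two separated vertex sets by means of horizontal and vertical segments, and the use of forbidden $0$-$1$ matrices for polygons. Our Lemma~\ref{lem:three} plays the role of a proposition there that produces a common neighbor of two polygon vertices.

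The function $\alpha$ enters the upper bound through nested partitions of the kind used by Tarjan~\cite{Tar} for union--find and by Hart and Sharir~\cite{HS} for Davenport--Schinzel sequences. A difficulty in our setting is that a vertex may have many neighbors in a short interval. Similar repetitions occur in the double Davenport--Schinzel sequences studied by Pettie~\cite{Pet}. We handle them with the help of random sampling in the style of Clarkson and Shor~\cite{CS}.

Our lower bounds adapt Shor's construction of segments with a superlinear lower envelope (see~\cite[Chapter~7]{Mat}); the first such segments were found by Wiernik and Sharir~\cite{WS}. The recursion and the fans with rapidly growing slopes are Shor's. We keep the apex of each fan as a vertex instead of discarding it, and we show that all unwanted lines of sight can be blocked.

\paragraph{Organization.}
Section~\ref{sec:tools} collects the tools. Theorem~\ref{thm:curve} and Corollary~\ref{cor:C4} are proved in Section~\ref{sec:curve}, and Theorem~\ref{thm:polygon} in Section~\ref{sec:polygon}.

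\section{Terminology and tools}
\label{sec:tools}

An \emph{ordered graph} has a linear order on its vertices. An \emph{interval} is a set of consecutive vertices. We write $A<B$ if all of $A$ precedes all of $B$, and $e(A,B)$ for the number of edges between $A$ and $B$. The smallest and the largest neighbor of a vertex $v$ are denoted by $\ell(v)$ and $r(v)$. A (pseudo-)visibility graph is ordered along its curve, starting anywhere.

The following special case of~\cite[Proposition~3.2]{DKMW} concerns the configuration called a \emph{double cherry} in~\cite{AK}.

\begin{lem}[\cite{DKMW}]\label{lem:cherry}
Let $x,u,x',y,v,y'$ be six vertices of a curve pseudo-visibility graph, in this cyclic order. If $u$ is adjacent to $y$ and $y'$, and $v$ is adjacent to $x$ and $x'$, then $u$ and $v$ are adjacent.
\end{lem}

Call an ordered graph \emph{closed} if for all edges $uv$ and $u'v'$,
\begin{equation}\label{eq:closed}
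\ell(v')\le u\le u'<v\le v'\le r(u)\quad\Longrightarrow\quad uv'\text{ is an edge}.
\end{equation}
Curve pseudo-visibility graphs are closed. Indeed, if one of the inequalities is an equality then the conclusion is trivial, and otherwise Lemma~\ref{lem:cherry} applies. Reversing the order or adding isolated vertices keeps a graph closed.

\begin{thm}[{\cite[Proposition~2.1]{HMST}}]\label{thm:segments}
If the bipartite intersection graph of $n$ horizontal and $n$ vertical segments is $K_{t,t}$-free, then it has $O(tn)$ edges.
\end{thm}

The next lemma is proved in~\cite{AK} with a slightly weaker dependence on $t$.

\begin{lem}\label{lem:sep}
There is an integer $c_0\ge1$ with the following property. If $A<B$ or $B<A$ in a closed $K_{t,t}$-free graph, then $e(A,B)\le c_0t(|A|+|B|)$. Consequently, if every vertex of $B$ has at least $2c_0t$ neighbors in $A$, then $e(A,B)\le 2c_0t|A|$.
\end{lem}

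\begin{proof}
Say $A<B$, and consider the adjacency matrix with rows $A$ and columns $B$. In each nonzero row and column draw the segment from the first $1$-entry to the last. By~\eqref{eq:closed}, a horizontal and a vertical segment meet exactly when their vertices are adjacent. Now apply Theorem~\ref{thm:segments}. For the second assertion note that $c_0t|B|\le e(A,B)/2$.
\end{proof}

\begin{lem}\label{lem:nested}
Suppose that in a $K_{t,t}$-free bipartite graph the neighborhoods of the vertices of one class form a chain under inclusion. Then all edges can be covered by fewer than $t$ vertices from each class.
\end{lem}

\begin{proof}
We may assume that this class has at least $t$ vertices. Sort them by decreasing neighborhoods. Take the first $t-1$ of them, together with the neighbors of the $t$th, which are fewer than $t$.
\end{proof}

A $0$-$1$ matrix \emph{contains} another if the latter arises from it by deleting rows and columns and turning ones into zeros.

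\begin{thm}[Marcus and Tardos~\cite{MT}]\label{thm:MT}
An $n\times n$ $0$-$1$ matrix that does not contain a given $k\times k$ permutation matrix has at most $2k^4\binom{k^2}{k}n$ ones.
\end{thm}

Finally we fix a version of Ackermann's function. Writing $f^{(m)}$ for the $m$th iterate of $f$, let
\[
f_0(x)=x+1,\qquad f_{k+1}(x)=f_k^{(x+2)}(x),\qquad \alpha(x)=\min\{k\ge1: f_k(0)\ge x\}.
\]
The usual definitions of $\alpha$ differ from this one by a bounded amount. We have $f_1(x)=2x+2$, $f_2(x)=2^{x+2}(x+2)-2$ and $f_{k+1}(0)=f_k(f_k(0))$. Hence $f_k(0)\ge2^k$, and for $x\ge1$ we have $2^{\alpha(x)}\le 2x$ and $\alpha(2^x)\le\alpha(x)+2$.

\section{Bounds for $K_{t,t}$-free curve visibility and pseudo-visibility graphs}
\label{sec:curve}

\subsection{An upper bound for curve pseudo-visibility graphs}
\label{subsec:curve-ub}

The upper bound in Theorem~\ref{thm:curve} is a special case of the following statement.

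\begin{thm}\label{thm:closed}
For $n\ge t\ge2$, a closed $K_{t,t}$-free ordered graph with at most $n$ vertices has $O(tn\,\alpha(n/t))$ edges.
\end{thm}

We will partition the adjacency matrix into rectangles in about $\alpha(n/t)$ different ways, and each vertex will pay for $O(t)$ edges per partition. Put
\[
h=\alpha(n/t),\qquad \beta=2^ht\le 2n,\qquad T=4c_0t .
\]
Let $L\ge0$ be the least integer with $2^L\beta\ge n$; then $L\le n/t\le f_h(0)$. Add isolated vertices until there are $2^L\beta\le 2n$ vertices, and from now on let $n$ denote this number. Our goal is the bound $O(htn)$.

\paragraph{Levels.}
For $0\le j\le L$, split the vertices into consecutive intervals of size $2^j\beta$, the intervals of \emph{level} $j$. Those of level $0$ are called \emph{blocks}. Halving the blocks $h$ times and using Lemma~\ref{lem:sep} at each step shows that there are at most $hc_0tn+tn$ edges inside blocks. In what follows, every pair $(u,v)$ and every edge $uv$ that we count has $u<v$, with $u$ and $v$ in different blocks. Let $\lambda(u,v)$ be the largest level at which $u$ and $v$ lie in different intervals.

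Call an edge $uv$ \emph{forward} if $\lambda(\ell(v),v)\le\lambda(u,r(u))$. After reversing the order if necessary, at least half of the edges are forward, so it suffices to count these.

\paragraph{Cells.}
Let $\Lambda_k=\{0,f_k(0),f_k(f_k(0)),\dots\}$, and let $[j]_k$ be the largest element of $\Lambda_k$ that is at most $j$. Then $\Lambda_0$ consists of all nonnegative integers and $\Lambda_{k+1}\subseteq\Lambda_k$. For $a\in\Lambda_{k+1}$, exactly $a+2$ integers $m\in\Lambda_k$ satisfy $[m]_{k+1}=a$. Since $\sum_{a\ge0}(a+2)2^{-a}=6$, for each $k$ we have
\begin{equation}\label{eq:count}
\bigl|\{(I,m): m\in\Lambda_k,\ I\text{ is an interval of level }[m]_{k+1}\}\bigr|\le 6n/\beta .
\end{equation}

Let $0\le k\le h$, let $X$ be an interval of level $m\in\Lambda_k$, and let $X^+\supseteq X$ be the interval of level $\min\{f_k(m),L\}$. Let $Y$ be the part of $X^+$ to the right of $X$. If $Y\ne\emptyset$, we call $X\times Y$ a \emph{$k$-cell}. Every pair $(u,v)$ lies in exactly one $k$-cell, namely the one with $m=[\lambda(u,v)]_k$. An $h$-cell is the product of a block with everything to its right.

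Suppose that $k<k'$ and that a $k$-cell $X\times Y$ meets a $k'$-cell $X'\times Y'$. As $\Lambda_{k'}\subseteq\Lambda_k$, we have $X'\subseteq X$ and $Y\subseteq Y'$. We call the intersection $X'\times Y$ a \emph{$(k,k')$-rectangle}. So these rectangles cut each $k$-cell into horizontal strips and each $k'$-cell into vertical strips. By~\eqref{eq:count}, there are at most $6n/\beta$ $(k,k+1)$-rectangles.

Given a cell $X\times Y$, a vertex $u\in X$ is \emph{short} in it if $r(u)\in Y$, and \emph{long} in it if $r(u)>Y$. The left endpoint of an edge in the cell is one or the other. For each $k$, a vertex is short in at most one $k$-cell. A vertex $v\in Y$ \emph{spans} the cell if $\ell(v)<X$.

\paragraph{Runs and groups.}
The \emph{depth} of an edge $uv$ is the least $k$ such that $v$ spans the $k$-cell containing $uv$. Then $v$ also spans the $k'$-cell containing $uv$ for every $k'>k$. If no such $k$ exists, then $\ell(v)$ lies in the block of $u$. Applying Lemma~\ref{lem:sep} to each block and the later vertices $v$ with $\ell(v)$ in that block shows that there are $O(tn)$ such edges. We ignore them.

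If $uv$ has depth $k$, then so do all the edges at $v$ in the same $k$-cell. We call this set of edges a \emph{run} of depth $k$. Sort each run by left endpoints and cut it into \emph{groups} of $2T$ consecutive edges, with fewer than $2T$ \emph{leftover} edges. Theorem~\ref{thm:closed} follows from the next three propositions.

\begin{prop}\label{prop:groups}
The groups contain $O(htn)$ edges in total.
\end{prop}

\begin{proof}
Consider a group at a vertex $v$. Split its left endpoints into two \emph{halves} $C<C'$ of size $T$. The \emph{index} of a half is the largest $i\le h$ such that its edges to $v$ lie in a single $i$-cell, which we call the cell of that half. The index is at least the depth of the group. A half is \emph{bad} if fewer than $t$ of its vertices are long in its cell. In particular, halves of index $h$ are bad.

Fix an $i$-cell. Let $A$ be the set of its short vertices, and let $B$ be the set of vertices $v$ that have a bad half of index $i$ in this cell. Every such half has at least $T/2=2c_0t$ vertices in $A$. By Lemma~\ref{lem:sep}, these halves account for at most $2e(A,B)\le4c_0t|A|$ edges. Summing over all cells and all $i$, the groups with a bad half contain $O(htn)$ edges. We now show that there are only $O(n)$ other groups.

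Let $D$ be a half at $v$ that is not bad, and let $X\times Y$ be its cell. Define
\[
Z(D)=\{w\in Y:\ w>v,\ \ \ell(w)\le\min D,\ \ w\text{ has a neighbor }u'\text{ with }\max D\le u'<v\}.
\]
By~\eqref{eq:closed}, each $w\in Z(D)$ is adjacent to all the long vertices of $D$. Hence $|Z(D)|<t$.

Select every vertex independently with probability $1/(2t)$. A group at $v$ whose halves $C<C'$ are not bad \emph{survives} if $v$ is selected and no vertex of $Z(C)\cup Z(C')$ is. This has probability at least $\frac1{2t}(1-\frac1{2t})^{2t-2}\ge\frac1{6t}$. We claim that for every outcome, and for all $0\le k\le j<h$, at most $6hn/\beta$ surviving groups have depth $k$ and a second half of index $j$. This suffices, since the number of groups without a bad half is then at most $6t\cdot h^2\cdot6hn/\beta=36h^3n/2^h=O(n)$.

Fix $k$ and $j$, and consider only the surviving groups with these parameters. The \emph{last edge} of a group is the one from $\max C'$ to $v$. For $k\le i\le j$, call an $(i,j+1)$-rectangle \emph{occupied} if it contains the last edge of one of our groups, and let $\omega_i$ be the number of such rectangles.

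\smallskip
\emph{The number of groups equals $\omega_k$.}
Suppose that the last edge of a group at $v$ lies in the $(k,j+1)$-rectangle $I\times Y$. Since $C'$ has index $j$, it is not contained in $I$, and therefore $C<I$. In particular, a later group at $v$ cannot have its last edge in this rectangle. Suppose that a group at some $w>v$ does. Then $w$ spans the $k$-cell $X\times Y$ that contains both groups, so $\ell(w)<C$. Also, $w$ has a neighbor in $I$, where $C<I<v$, and $Y$ is contained in the second factor of the cell of $C$. Thus $w\in Z(C)$. This is impossible, as $w$ is selected.

\smallskip
\emph{For $k\le i<j$ we have $\omega_i\le\omega_{i+1}+6n/\beta$.}
Fix an $(i+1)$-cell $X\times Y$. It is cut into horizontal strips by the $(i+1,j+1)$-rectangles, and into vertical strips by the $(i,i+1)$-rectangles. The boxes of the resulting grid are the $(i,j+1)$-rectangles that it contains.

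Suppose that two boxes $I_1\times Y_1$ and $I_2\times Y_2$ with $I_1<I_2$ and $Y_1<Y_2$ are occupied, by groups at $v$ and at $w$ respectively. Let $C'$ be the second half of the group at $v$. Since $i+1\le j$, we have $C'\subseteq X$, and $Y$ is contained in the second factor of the cell of $C'$. Since $i+1\ge k$, we have $\ell(w)<X$. Moreover, $w>v$ and $w$ has a neighbor in $I_2$, where $C'<I_2<v$. Thus $w\in Z(C')$, which is again impossible.

So after deleting the unoccupied horizontal strips, each diagonal of the grid has at most one occupied box. The number of occupied boxes is therefore at most the number of occupied horizontal strips plus the number of vertical strips. Summing over the $(i+1)$-cells gives the inequality.

\smallskip
Finally $\omega_j\le6n/\beta$ by~\eqref{eq:count}, so $\omega_k\le 6hn/\beta$, as claimed.
\end{proof}

\begin{prop}\label{prop:positive}
For each $1\le k\le h$ there are $O(tn)$ leftover edges of depth $k$.
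\end{prop}

\begin{proof}
Fix a $(k-1)$-cell $X\times Y$, and let $I_1<\dots<I_s$ be the intervals into which the $k$-cells cut $X$. Let $F$ be the set of leftover edges of depth $k$ in this cell, and let $W\subseteq Y$ be the set of their right endpoints. Each $v\in W$ has fewer than $2T$ edges of $F$ to each $I_i$. It does not span $X\times Y$, so $\ell(v)\in X$. Hence $v$ belongs to the set $W$ of only one $(k-1)$-cell.

For each $v\in W$, discard its edges to the last interval $I_i$ to which it has an edge of $F$. These are at most $2T|W|$ edges. Now fix $i$. Among the endpoints of the remaining edges at $I_i$, let $A$ consist of those in $I_i$ that are long in $X\times Y$, and let $B$ consist of those in $Y$. Every $v\in B$ has $\ell(v)<I_i$ and has a neighbor in $X$ to the right of $I_i$. By~\eqref{eq:closed}, a vertex $u\in A$ is adjacent to $v\in B$ if and only if $u$ has a neighbor in $Y$ that is at most $v$. Thus Lemma~\ref{lem:nested} covers the edges between $A$ and $B$ by fewer than $t$ vertices of each. Discard the at most $2Tt$ edges of $F$ between $I_i$ and the covering vertices of $B$.

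After this is done for all $i$, the left endpoint of every remaining edge is short, or is one of at most $ts$ covering vertices. If the cell has $\sigma$ short vertices, then Lemma~\ref{lem:sep} gives
\[
|F|\le 2T|W|+2Tts+c_0t(|W|+\sigma+ts).
\]
Over all $(k-1)$-cells, $|W|$ and $\sigma$ each sum to at most $n$, and $s$ sums to at most $6n/\beta\le 6n/t$.
\end{proof}

\begin{prop}\label{prop:zero}
There are $O(htn)$ forward leftover edges of depth $0$.
\end{prop}

\begin{proof}
Let $uv$ be such an edge, and put $\rho=\lambda(\ell(v),v)$. Having depth $0$ means that $\rho>\lambda(u,v)$. Since $[\rho]_0=\rho$ and $[\rho]_h=0$, there is a unique $k<h$ with $[\rho]_{k+1}\le\lambda(u,v)<[\rho]_k$. Let $X$ be the interval of level $m=[\rho]_k$ that contains $v$; it depends only on $v$ and $k$. Then $u\in X$ and $\ell(v)<X$. As the edge is forward, also $r(u)>X$.

Fix $k$ and $X$. Let $F$ be the set of edges assigned to them, and let $W$ be the set of right endpoints of these edges. Cut $X$ into intervals $I_1<\dots<I_s$ of level $[m]_{k+1}$. Every edge of $F$ joins two different intervals. The edges of $F$ from a vertex $v\in W$ to an earlier interval $I_i$ lie in one run, so there are fewer than $2T$ of them.

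Call $v\in W$ \emph{late} at an interval $I_i<v$ if it has an edge of $F$ to $I_i$ and at least $t$ edges of $F$ to $I_1\cup\dots\cup I_{i-1}$. Fewer than $t$ vertices are late at $I_i$. Indeed, let $v$ be the smallest of them, let $v'$ be any of them, and let $u'\in I_i$ be a neighbor of $v'$. For every edge $uv\in F$ with $u<I_i$ we have $\ell(v')<u<u'<v\le v'<r(u)$. So by~\eqref{eq:closed} at least $t$ vertices $u$ are adjacent to all the late vertices.

Each $v\in W$ has at most $t+2T$ edges of $F$ to earlier intervals at which it is not late. Hence $|F|\le(t+2T)|W|+2Tts$. For fixed $k$, the sizes $|W|$ sum to at most $n$, and by~\eqref{eq:count} the numbers $s$ sum to at most $6n/\beta$. This gives $O(tn)$ edges for each $k$.
\end{proof}

\subsection{A lower bound for curve visibility graphs}
\label{subsec:curve-lb}

We first construct a drawing of a graph and then build a polygon around it. We consider straight-line drawings of bipartite graphs, whose classes are called \emph{left} and \emph{right}, and whose vertices have distinct $x$-coordinates. A point $z$ of the plane is \emph{exposed} if the closed vertical ray going down from $z$ meets no edge, except for edges that have $z$ as an endpoint. A drawing is \emph{good} if the following hold.
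\begin{enumerate}
\item[(G1)] Every edge has positive slope, and its left endpoint is a left vertex.
\item[(G2)] Every vertex is exposed.
\item[(G3)] Let $u$ be a left vertex that lies to the left of a right vertex $w$ and is not adjacent to it. Then either the segment $uw$ contains an exposed point that is not a vertex (a \emph{witness}), or its slope is smaller than all, or larger than all, the slopes of the edges at $w$.
\end{enumerate}
A witness can be moved slightly along its segment. We always choose the witnesses so that the vertices and witnesses together have distinct $x$-coordinates.

\begin{lem}\label{lem:drawing}
Fix an integer $d\ge2$. For all integers $k\ge1$ and $m\ge0$ with $(k,m)\ne(1,0)$, and every $\theta\ge2$, there is a good drawing $S(k,m,\theta)$ of a $K_{2,2}$-free graph in which some left vertices are declared \emph{live}, such that:
\begin{enumerate}
\item[(i)] live vertices have degree $m$, other left vertices have degree at least $d$, and right vertices have degree $k$;
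\item[(ii)] every right vertex $w$ has exactly one live neighbor, and the edge to that neighbor has the smallest slope among the edges at $w$;
\item[(iii)] the slopes of any two edges at a live vertex differ by a factor of at least $\theta$;
\item[(iv)] there are at most $f_{2k-1}^{(m)}(d)$ vertices, and if $k\ge2$ then at least $d$ of them are live.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $m$. For $k=1$, join a live vertex at the origin to the points $(i,i\theta^i)$, $1\le i\le m$. For $k\ge2$ and $m=0$, take $d$ isolated live vertices. Now let $k\ge2$ and $m\ge1$.

\paragraph{The two ingredients.}
Let $S'=S(k,m-1,\theta)$, and let $q_1,\dots,q_\mu$ be its live vertices from left to right, so $\mu\ge d$. Call its vertices and witnesses \emph{marked points}. After translating and scaling horizontally, their $x$-coordinates lie in $[0,1]$ and differ pairwise by at least some $0<\delta\le1$. Put $\eta=\delta/8$. After scaling vertically, their $y$-coordinates lie in $[-\eta,\eta]$, and all edges of $S'$ have slope at most $1/(2\theta)$.

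Next take $S(k-1,\mu,2+4/\delta)$. Scale it vertically until every line through two vertices has slope in $[-\eta,\eta]$, and then apply the map $(x,y)\mapsto(x,x+y)$. The resulting drawing $S^*$ is good and satisfies (i) and (ii).

\paragraph{The construction.}
Let $p$ be a live vertex of $S^*$. Number its neighbors $a_1,\dots,a_\mu$ by increasing slope, and let $1+s_i$ be the slope of $pa_i$. Then $0<s_i\le\eta$ and $s_{i+1}\ge(2+4/\delta)s_i$.

In the plane of $S'$, let $L_i$ be the line of slope $1+s_i$ through $q_i=(x_i,y_i)$. Thus $L_i(x)=(1+s_i)x-b_i$, where $|b_i-x_i|\le2\eta$, and so $\delta/2\le b_j-b_i\le2$ for $i<j$. These lines have two properties.
\begin{enumerate}
\item[(A)] The marked points to the left of $q_i$ lie strictly above $L_i$, and those to its right lie strictly below $L_i$. This holds because $\delta>2\eta$.
\item[(B)] At $\xi_i=\delta/(2s_i)\ge4$, the line $L_i$ is the lowest of $L_1,\dots,L_\mu$. Indeed,
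\[
L_j(\xi_i)-L_i(\xi_i)=(s_j-s_i)\xi_i+b_i-b_j .
\]
For $j<i$ this exceeds $-\delta/2+\delta/2=0$, and for $j>i$ it is at least $(1+4/\delta)\delta/2-2>0$.
\end{enumerate}
Choose a point $o$ whose $x$-coordinate exceeds all the $\xi_i$ and which lies strictly below all the lines $L_i$. Let $S'_p$ be the image of $S'$ under the map $z\mapsto p+\varepsilon(z-o)$, where $\varepsilon>0$ is small. For each $i$, add a \emph{link}: an edge from the copy of $q_i$ to $a_i$.

Do this for every live vertex $p$ of $S^*$. The drawing $S(k,m,\theta)$ consists of $S^*$, the copies $S'_p$ and the links. Its live vertices are the live vertices of the copies.

\paragraph{Counting.}
Each right vertex of $S^*$ and each live vertex of a copy gains one edge, and the vertices that cease to be live have degree $\mu\ge d$. This gives (i). Two right vertices of $S^*$ gain no common neighbor, and each right vertex of $S^*$ has only one neighbor in the copies. So there is still no $K_{2,2}$.

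There are at least $\mu\ge d$ live vertices. Let $y\ge\mu$ be the number of vertices of $S'$, and write $f=f_{2k-2}$. Then $S^*$ has at most $f_{2k-3}^{(\mu)}(d)\le f(\mu+d)\le f(2y)$ vertices. The new drawing therefore has at most
\[
(1+y)f(2y)\le f(f(y))^2\le f^{(3)}(y)\le f_{2k-1}(y)
\]
vertices, where we used that $f(x)\ge f_2(x)\ge\max\{2x+2,x^2\}$. This gives (iv).

\paragraph{Geometry.}
Let $\varepsilon\to0$. Then each copy $S'_p$ tends to $p$, and each link tends to the corresponding edge $pa_i$. In the coordinates of $S'$, the vertex $p$ is the point $o$, and the link at $q_i$ tends to the part of $L_i$ to the right of $q_i$. All the conditions below are strict, so they hold when $\varepsilon$ is small enough.

Condition (G1) is clear. So is (iii), since links have slope greater than $1/2$. As $o$ is below $L_i$, the link at $a_i$ has a smaller slope than $pa_i$, which gives (ii).

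Since $p$ is exposed in $S^*$, the only edges that matter for the exposure of points near $p$ are the edges of $S'_p$, the links of $S'_p$, and the edges $pa_i$. The edges $pa_i$ lie to the right of $p$, and $S'_p$ lies to its left. By (A) and the choice of $o$, the marked points of $S'_p$ and the vertex $p$ are exposed. The other vertices of $S^*$ stay exposed because every new edge is close to a live vertex or to an edge of $S^*$. This gives (G2).

It remains to check (G3) for a pair $u,w$. There are four cases.

\emph{Both $u$ and $w$ lie in the same copy.} A witness stays exposed, and $w$ has no new edges. So (G3) is inherited from $S'$.

\emph{The vertex $w$ lies in $S'_p$ and $u$ does not.} Then $u\ne p$, so $u$ is close or equal to a vertex of $S^*$ other than $p$. The slope of $uw$ exceeds $1/2$, and hence exceeds all the slopes at $w$.

\emph{The vertex $w$ lies in $S^*$, and $u$ lies in $S^*$ or in a copy $S'_p$ with $p$ not adjacent to $w$.} Then $uw$ is close or equal to a non-edge of $S^*$ that satisfies (G3). Every new edge is close to an edge of $S^*$ or to an endpoint of one, and the new slope at $w$ is close to an old one. So either alternative of (G3) persists.

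\emph{We have $w=a_i$ for a live vertex $p$ of $S^*$, and $u$ lies in $S'_p$.} Here $u\ne q_i$. If $u$ is to the left of $q_i$, then by (A) it is above the line of the link $q_ia_i$. So the slope of $ua_i$ is smaller than that of the link, which is the smallest slope at $a_i$. If $u$ is to the right of $q_i$, then in the coordinates of $S'$ the segment $ua_i$ tends to a ray that is parallel to $L_i$ and strictly below it. By (B), its point at $x=\xi_i$ is below all the links of $S'_p$. This point lies to the right of $S'_p$ and to the left of $p$, so it is a witness.
\end{proof}

We now turn the drawing into a polygon. The next lemma also controls the number of auxiliary vertices, which will be needed in Section~\ref{subsec:polygon-lb}.

\begin{lem}\label{lem:realize}
For every $d\ge2$ there is an integer $N\le f_{2d+1}(0)$ with the following property. For all $s,q\ge1$ there are a simple polygon with visibility graph $G$ and a set $V$ of $qsN$ of its vertices such that:
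\begin{enumerate}
\item[(a)] $G[V]$ has minimum degree at least $sd$ and is $K_{3s+1,3s+1}$-free; if $s=1$, then it is bipartite and $K_{2,2}$-free;
\item[(b)] $G$ has at most $q(sN+20N^2)$ vertices, and every $3$-connected subgraph of $G$ has at most $20N^2$ vertices outside $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=S(d,d,2)$. It has minimum degree at least $d$, and its number of vertices is
\[
N\le f_{2d-1}^{(d)}(d)\le f_{2d}(2d)\le f_{2d+1}(0).
\]
For each vertex $v$ of $S$, choose a closed convex cone $C_v$ with apex $v$ that is slightly wider on both sides than the cone spanned by the edges at $v$. It opens to the right if $v$ is a left vertex, and to the left otherwise. For a right vertex $w$, we take $C_w$ narrow enough to exclude every $u$ that satisfies the slope alternative of (G3).

Enclose $S$ in a large axis-parallel rectangle. For a point $z=(x_z,y_z)$ and a small $\gamma>0$, let $R_z=\{(x,y):|x-x_z|<\gamma,\ y<y_z+\gamma\}$. Remove from the rectangle the set $R_z$ for every witness $z$, and the set $R_v\setminus C_v$ for every vertex $v$. These are disjoint notches that enter from the bottom side, so what is left is a simple polygon $P_0$. Each vertex $v$ of $S$ is a convex corner of $P_0$ with angle $C_v$, and $P_0$ has at most $4+6(N+N^2)$ further vertices.

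Since the vertices and witnesses are exposed, each edge of $S$ lies in the interior of $P_0$, apart from its endpoints. Conversely, suppose that two vertices of $S$ see each other in $P_0$. Each lies in the cone of the other, so they are a left vertex $u$ and a right vertex $w$, with $u$ to the left of $w$. Witnesses are in the exterior of $P_0$, so by (G3) and the choice of $C_w$ the pair $uw$ is an edge. Thus the vertices of $S$ induce exactly $S$ in the visibility graph of $P_0$.

If $s>1$, cut off each corner $v$ and replace it by a tiny convex chain of $s$ vertices, the \emph{clones} of $v$. (If $s=1$, then $v$ is its own clone.) Clones of adjacent vertices see each other, because the direction of an edge is interior to the cones at both its ends. Clones of distinct non-adjacent vertices do not, because the exterior of $P_0$ is open.

Place $q$ translates of this polygon in a row. Connect the right side of each rectangle to the left side of the next by a thin V-shaped corridor. A corridor has six vertices, two at each end and two at the bend, and no segment inside the polygon passes through all of it. Let $V$ be the set of all clones.

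The degree bound and the case $s=1$ in (a) are now clear. Each side of a $K_{3s+1,3s+1}$ in $G[V]$ would contain clones of at least four vertices of a translate of $S$. We could then pick two such vertices for one side and two different ones for the other, and get a $K_{2,2}$ in $S$. This proves (a).

The two vertices at a bend separate $G$. So apart from clones, a $3$-connected subgraph uses only vertices of one translate and at most $8$ corridor vertices. Since $4+6(N+N^2)+8\le20N^2$, this proves (b).
\end{proof}

Corollary~\ref{cor:C4} is the case $s=q=1$ of Lemma~\ref{lem:realize}. For the lower bounds we use the following choice of parameters. Let $n\ge t$, and let $x\le n/t$ be a number with $\alpha(x)\ge7$. Put
\begin{equation}\label{eq:par}
d=\Bigl\lfloor\frac{\alpha(x)-3}{2}\Bigr\rfloor,\qquad
s=\max\Bigl\{1,\Bigl\lfloor\frac t7\Bigr\rfloor\Bigr\},\qquad
q=\Bigl\lfloor\frac{n}{tN}\Bigr\rfloor ,
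\end{equation}
where $N$ is given by Lemma~\ref{lem:realize}. Since $2d+2<\alpha(x)$, we have
\begin{equation}\label{eq:N}
x>f_{2d+2}(0)=f_{2d+1}(f_{2d+1}(0))\ge f_3(N)\ge40N^2 .
\end{equation}
In particular $q\ge1$, and $G[V]$ has at least $qs^2dN/2=\Omega(tn\,\alpha(x))$ edges.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:curve}]
If $\alpha(n/t)<7$, then $n=O(t)$, and $t$ points on a circle give $\binom t2=\Omega(tn)$ edges. Otherwise use~\eqref{eq:par} with $x=n/t$. The curve visibility graph $G[V]$ has $qsN\le n$ vertices. It is $K_{t,t}$-free by Lemma~\ref{lem:realize}(a), because either $s=1$ or $t>3s$.
\end{proof}

\section{Bounds for $K_{t,t}$-free polygon visibility graphs}
\label{sec:polygon}

\subsection{An upper bound}
\label{subsec:polygon-ub}

We first show that a $K_{t,t}$-free polygon visibility graph avoids a fixed ordered matching, which already implies a linear bound. We then use Theorem~\ref{thm:closed} to obtain the right dependence on $t$.

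For boundary points $x$ and $y$ of a polygon, $[x,y]$ denotes the closed boundary arc from $x$ to $y$, in the direction of the vertex order. A \emph{diagonal} is a segment between two vertices whose relative interior lies in the interior of the polygon.

\begin{lem}\label{lem:three}
Let $c,a,a',d,b',b$ be six vertices of a simple polygon $P$, in this cyclic order, such that $ab$, $a'b'$ and $cd$ are diagonals. Then some vertex $u\in[a,a']$ of $P$ sees a point of $[d,b']$ and a point of $[b,c]$.
\end{lem}

\begin{proof}
The diagonals $ab$ and $a'b'$ are disjoint, and $cd$ crosses them at points $p$ and $p'$ respectively. Together they cut $P$ into six simple polygons. Let $Q$ be the one bounded by $[a,a']$ and the segments $a'p'$, $p'p$ and $pa$. In a triangulation of $Q$, the triangle on the side $pp'$ has as its third corner a vertex $u\in[a,a']$ of $P$.

If $u=a$, then $u$ sees $b$. Otherwise $up$ is a diagonal of $Q$, so the ray from $u$ through $p$ continues into the opposite angle at $p$. That angle belongs to the piece bounded by $pb$, $[b,c]$ and $cp$. The ray cannot meet $pb$ or $cp$ again, so it reaches $[b,c]$ without leaving $P$. In the same way, the ray from $u$ through $p'$ reaches $[d,b']$.
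\end{proof}

A \emph{$(g,s)$-grid} in an ordered graph consists of intervals $A_1<\dots<A_g<B_1<\dots<B_g$ and a matching that has $s$ edges between $A_i$ and $B_j$ for all $i$ and $j$.

\begin{prop}\label{prop:grid}
A $K_{t,t}$-free visibility graph of a simple polygon has no $(g,s)$-grid with $g=2t+4$ and $s=12t^2+1$.
\end{prop}

\begin{proof}
Suppose that the visibility graph of $P$ has such a grid. Choose one matching edge, uniformly and independently, for each of the $4t+2$ pairs
\[
(A_1,B_2),\quad(A_2,B_1),\quad\text{and}\quad
(A_{2i+2},B_g),\ (A_{2i+3},B_3),\ (A_g,B_{2i+2}),\ (A_3,B_{2i+3})\quad(1\le i\le t).
\]

We first dispose of degeneracies. The vertices lying on a visibility edge form a clique, so there are fewer than $2t$ of them. Hence the expected number of ordered pairs of chosen edges in which the first contains an endpoint of the second is at most $(4t+2)\cdot2t/s<1$. Fix a choice with no such pair. If a vertex lies in the relative interior of a chosen edge, then near this vertex the exterior of $P$ is a wedge on one side of that edge. Move every such vertex slightly into its wedge. No endpoint of a chosen edge moves, and all the chosen edges become diagonals. A sufficiently small move creates no new visible pair of vertices, since the exterior is open. So we may assume that the chosen edges are diagonals of $P$.

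Apply Lemma~\ref{lem:three} with $cd$, $ab$ and $a'b'$ the edges chosen for $(A_1,B_2)$, $(A_{2i+2},B_g)$ and $(A_{2i+3},B_3)$, where $c,a,a'$ are the smaller endpoints. We get a vertex $u_i$ on the arc from $A_{2i+2}$ to $A_{2i+3}$. It sees a point $y_i$ on the arc from $B_2$ to $B_3$, and a point $y_i'$ on the arc from $B_g$ to $A_1$.

Now exchange the letters $A$ and $B$. In the same way we get a vertex $v_j$ on the arc from $B_{2j+2}$ to $B_{2j+3}$. It sees a point $x_j$ on the arc from $A_2$ to $A_3$, and a point $x_j'$ on the arc from $A_g$ to $B_1$.

For all $1\le i,j\le t$, the points $x_j,u_i,x_j',y_i,v_j,y_i'$ are distinct and appear in this cyclic order. By Lemma~\ref{lem:cherry}, applied to the curve visibility graph of these six points, $u_i$ sees $v_j$. The $2t$ vertices $u_i$ and $v_j$ are distinct, so they form a $K_{t,t}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:quotient}
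Partition the $n$ vertices of a closed $K_{t,t}$-free graph into intervals, and suppose that $M$ pairs of intervals are joined by an edge. Then there are $O(tn+t^2M)$ edges between different intervals.
\end{lem}

\begin{proof}
For each interval $I$, discard the edges between $I$ and the outside vertices that have at least $2c_0t$ neighbors in $I$. By Lemma~\ref{lem:sep}, this removes $O(tn)$ edges in all. Now every vertex has fewer than $2c_0t$ edges to each other interval.

Next, for each vertex $u$, consider the intervals to the right of its own that contain a neighbor of $u$ in the original graph, and discard the edges from $u$ to the first and to the last of them. For each vertex $v$, also discard its edges to the interval containing $\ell(v)$. This again removes $O(tn)$ edges.

Fix intervals $I<J$, and let $A\subseteq I$ and $B\subseteq J$ be the endpoints of the remaining edges between them. Each $u\in A$ has a neighbor strictly between $I$ and $J$ and has $r(u)>J$. Each $v\in B$ has $\ell(v)<I$. By~\eqref{eq:closed}, $u\in A$ and $v\in B$ are adjacent if and only if $v$ has a neighbor $u'\in I$ with $u'\ge u$. By Lemma~\ref{lem:nested}, fewer than $2t$ vertices cover the edges between $A$ and $B$. So at most $4c_0t^2$ edges remain between $I$ and $J$.
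\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:polygon}]
Let $G$ be a $K_{t,t}$-free visibility graph of a simple $n$-gon. In view of Theorem~\ref{thm:closed}, it suffices to prove the bound $O(tn\,\alpha(t))$.

Take $g$ and $s$ as in Proposition~\ref{prop:grid}. Take a permutation matrix of order $g^2s$ that has $s$ ones in each box of its division into $g\times g$ equal square boxes. As in~\cite{AK}, add a last row and a first column, with a single one in their common entry. Call the resulting permutation matrix $\Pi$. If the upper triangle of the adjacency matrix of an ordered graph contains $\Pi$, then the added entry forces all the rows used to precede all the columns used, and so the graph has a $(g,s)$-grid. By Theorem~\ref{thm:MT}, an ordered graph on $m$ vertices without such a grid has at most $Dm$ edges, for an integer $D\le2^{t^{O(1)}}$. Note that $\alpha(2D)=O(\alpha(t))$.

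If $n\le tD$, then Theorem~\ref{thm:closed} gives the required bound. Otherwise partition the vertices into intervals of sizes between $tD$ and $2tD$. By Theorem~\ref{thm:closed}, there are $O(tn\,\alpha(2D))$ edges inside the intervals. Contract each interval to a vertex. A $(g,s)$-grid in the contracted graph would lift to one in $G$, contrary to Proposition~\ref{prop:grid}. So the contracted graph has at most $D\cdot n/(tD)=n/t$ edges. By Lemma~\ref{lem:quotient}, there are $O(tn)$ edges of $G$ between different intervals.
\end{proof}

\subsection{A lower bound}
\label{subsec:polygon-lb}

The idea is to use the polygon of Lemma~\ref{lem:realize} with $N$ so small that its auxiliary vertices cannot help to form a $K_{t,t}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:polygon}]
Let $x=\min\{t,n/t\}$. Suppose first that $\alpha(x)<7$, so that $n/t$ or $t$ is bounded by an absolute constant. If $n/t$ is bounded, take a convex $t$-gon. Otherwise take a thin zigzag corridor with $2\lfloor n/2\rfloor$ vertices, two at each bend and at each end. The two vertices at a bend separate its visibility graph, so every $3$-connected subgraph has at most four vertices. This graph is therefore $K_{3,3}$-free, and it has $\Omega(n)=\Omega(tn)$ edges.

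Now let $\alpha(x)\ge7$, and apply Lemma~\ref{lem:realize} with the parameters~\eqref{eq:par}. The visibility graph $G$ has $\Omega(tn\,\alpha(x))$ edges. By~\eqref{eq:N} we have $20N^2<t/2$, and so $s=\lfloor t/7\rfloor$. The number of vertices of $G$ is thus at most $q(sN+t/2)\le qtN\le n$.

A copy of $K_{t,t}$ in $G$ would be $3$-connected, so by Lemma~\ref{lem:realize}(b) it would have fewer than $t/2$ vertices outside $V$. Each of its sides would then have more than $t/2>3s$ vertices in $V$, contradicting Lemma~\ref{lem:realize}(a).
\end{proof}

\paragraph{Remarks.}
Theorem~\ref{thm:closed} uses no geometry beyond property~\eqref{eq:closed}, so that property alone accounts for the extremal behavior of curve visibility graphs. We have not addressed curve visibility graphs whose vertices are in convex position. Our construction needs the freedom to flatten and shear its ingredients, and the question for convex position resembles the problem of bounding the zone of a circle in a line arrangement~\cite{Niv}.

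\end{document}
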